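\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\bilip}{bilip}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\title{Minimal partitions and bilipschitz embeddings of regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mattila and Saaranen on embedding an Ahlfors-David regular set of dimension less than one into a regular set of larger dimension. The proof also improves the bilipschitz constant.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns bilipschitz embeddings between regular subsets of two metric spaces $X$ and $Y$. Both metrics are called $d$. We write $d(A)$ for the diameter of a set, $d(A,A')$ for the distance between two sets, and $B(x,r)$ for a closed ball.

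\begin{defn}\label{regular}
Let $s>0$. A complete subset $E$ of $X$ with more than one point is \emph{$s$-regular}, with constant $C_E\geq1$, if some Borel measure $\mu$ vanishing outside $E$ satisfies
$$r^s\leq\mu(B(x,r))\leq C_Er^s$$
for every $x\in E$ and every finite $r$ with $0<r\leq d(E)$.
\end{defn}

The upper bound then holds for every $r>0$. In \cite{MS} regular sets are only said to be closed, but completeness is understood there, since their closed bounded subsets are taken to be compact. We use it only for the target of the embedding, where it cannot be omitted: a Bernstein subset of $[0,1]$ with Lebesgue outer measure satisfies the inequalities with $s=1$ and contains no Cantor set.

We call $f:E\to F$ an \emph{$L$-bilipschitz embedding} if
\begin{equation}\label{bilip}
d(x,y)/L\leq d(f(x),f(y))\leq Ld(x,y)
\end{equation}
for $x,y\in E$, and write $\bilip(f)$ for the least admissible $L$.

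Suppose that $E$ is $s$-regular and $F$ is $t$-regular, and that $F$ is unbounded if $E$ is. The main theorem of Mattila and Saaranen \cite[Theorem 3.3]{MS} says that \emph{if $s<1$ and $s<t$, then $E$ has a bilipschitz embedding into $F$}, with a constant controlled by $s,t,C_E,C_F$ and the ratio of the diameters. We prove this in full in Theorem \ref{main}. Their result on standard Cantor sets, \cite[Theorem 3.1]{MS}, comes from the same argument and is Theorem \ref{cantor} below. We do not treat their further results on maps of all of $\R^n$ and on supersets.

The earlier proofs known to us begin by showing that $E$ is uniformly disconnected. In \cite{MS} this is done by finding empty annuli. A tree of subsets of $E$ is then matched with a tree of balls in $F$, and the map is a limit along the branches. Unbounded sets need a further exhaustion by bounded regular sets. L\"u, Lou, Wen and Xi \cite{LLWX} extended the compact case to homogeneous sets, again through uniform disconnectedness. The most direct route in the present literature seems to be to prove uniform disconnectedness, pass to an equivalent ultrametric as in \cite[Chapter 15]{DS}, and apply the theorem of Eriksson-Bique and Garg \cite[Theorem 1.3]{EG}. That theorem embeds a bounded ultrametric space into any complete space whose lower Assouad dimension exceeds the Assouad dimension of the source. It too is proved by realizing a tree of balls in the target. For Euclidean targets see \cite{LM}.

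Our proof uses no uniform disconnectedness, no ultrametric and no coding of points, and unbounded sets are not a separate case. Let $u=\min\{1,t\}$, and partition a finite subset of $E$ so as to minimize
$$\sum_i\big(d(A_i)^u+r^u\big).$$
The pieces are at least $r$ apart, for otherwise merging two of them would lower the sum. The sum is small because $s<u$, and since $u\leq t$ it controls the measure which the pieces need in $F$. So this one choice both separates the pieces and makes room for them, and induction on the number of points does the rest. The resulting constant grows at the correct rate as $s\to1$, as we show in the last section.

The plan of sending separated pieces into separated balls is that of \cite{MS}. Merging nearby sets while adding their sizes is a classical device, familiar from Cartan's lemma and from the ball constructions of Jerrard \cite{J} and Sandier \cite{S}. Placing the largest balls first, and reducing to finite sets by compactness, are also standard. Our contribution is to combine the minimal partition with a packing by unequal balls, in place of the structure theory of $E$.

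\section{Three lemmas on regular sets}

The first two lemmas split the source and the third finds room in the target. We start with the usual volume count.

\begin{lemma}\label{count}
Let $E$ be $s$-regular, $A\subset E$ and $0<r\leq R=d(A)<\infty$. Then $A$ can be partitioned into at most $C_E(5R/r)^s$ sets of diameter at most $r$.
\end{lemma}

\begin{proof}
Points of $A$ with mutual distances greater than $r/2$ are the centers of disjoint balls of radius $r/4$, all inside a ball of radius $5R/4$ centered in $A$. By comparing measures, there are at most $C_E(5R/r)^s$ such points. The balls of radius $r/2$ around a maximal family of them cover $A$. Assign each point of $A$ to one of these balls containing it.
\end{proof}

In particular, bounded subsets of a regular set are totally bounded, and so the closed ones are compact.

\begin{lemma}\label{split}
Let $E$ be $s$-regular, and let $u>0$ be such that $d^u$ is a metric on $E$. Let $A\subset E$ be finite and $0<r\leq R=d(A)$. Then $A$ has a partition into non-empty sets $A_1,\dots,A_m$ such that $d(A_i,A_j)\geq r$ for $i\neq j$ and
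$$\sum_{i=1}^m\big(d(A_i)^u+r^u\big)\leq2C_E(5R/r)^sr^u.$$
\end{lemma}

\begin{proof}
Among all partitions of $A$ choose one for which the sum on the left is smallest. Comparison with the partition of Lemma \ref{count} gives the bound. Merging $A_i$ and $A_j$ cannot lower the sum, so
$$d(A_i)^u+d(A_j)^u+r^u\leq d(A_i\cup A_j)^u\leq d(A_i)^u+d(A_j)^u+d(A_i,A_j)^u,$$
the last step being the triangle inequality for $d^u$. Hence $d(A_i,A_j)\geq r$.
\end{proof}

\begin{lemma}\label{pack}
Let $F$ be $t$-regular, $q\in F$, and $0<R\leq d(F)$ with $R$ finite. Let $r_1,\dots,r_m>0$ satisfy $2C_F\sum_i(5r_i/R)^t<1$. Then there are $q_1,\dots,q_m\in F\cap B(q,R)$ with $q_1=q$ and
$$d(q_i,q_j)>5\max\{r_i,r_j\}\quad\text{for }i\neq j.$$
\end{lemma}

\begin{proof}
Increase $r_1$ to $\max_ir_i$, which at most doubles the sum, and reorder the other radii so that $r_1\geq r_2\geq\dots\geq r_m$. Put $q_1=q$ and choose successively
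$$q_j\in\big(F\cap B(q,R)\big)\setminus\bigcup_{i<j}B(q_i,5r_i).$$
This is possible because $F\cap B(q,R)$ has measure at least $R^t$, while the union has measure at most $C_F\sum_i(5r_i)^t<R^t$.
\end{proof}

\section{Bilipschitz embeddings}

In this section we prove one embedding theorem and read off the two results of \cite{MS} from it. The diameters in it may be infinite.

\begin{thm}\label{general}
Let $E\subset X$ be $s$-regular and $F\subset Y$ be $t$-regular, with $d(E)\leq d(F)$. Suppose that $s<u\leq t$ and that $d^u$ is a metric on $E$. Then $E$ has an $L$-bilipschitz embedding into $F$, where
$$L=4\big(5^{s+u+1}C_EC_F\big)^{1/(u-s)}.$$
\end{thm}

\begin{proof}
Put $\delta=4/L<1$. We prove the following claim by induction on the number of points of $A$.

\medskip
\emph{If $A\subset E$ is finite, $p\in A$ and $q\in F$, there is an $L$-bilipschitz embedding $f:A\to F\cap B(q,2d(A))$ with $f(p)=q$.}
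\medskip

For one point this is trivial. Otherwise let $R=d(A)$, and take the partition of Lemma \ref{split} with $r=\delta R$, numbered so that $p\in A_1$. Define $r_i>0$ by $r_i^u=d(A_i)^u+(\delta R)^u$. Then $r_i\geq d(A_i)$, $r_i\geq\delta R$ and
$$\sum_i(5r_i/R)^u\leq2\cdot5^{s+u}C_E\delta^{u-s}=\frac2{5C_F}.$$
In particular $5r_i<R$. Hence each $A_i$ is a proper subset of $A$, and the sum does not increase when the exponent $u$ is replaced by $t$. So Lemma \ref{pack} applies and gives points $q_1=q,q_2,\dots,q_m$. By the induction hypothesis we can define $f$ on each $A_i$ as an $L$-bilipschitz embedding into $F\cap B(q_i,2r_i)$, with $f(p)=q$. Then $f(A)\subset B(q,2R)$. If $x\in A_i$ and $y\in A_j$ with $i\neq j$, then $\delta R\leq d(x,y)\leq R$ and
$$\delta R\leq5\max\{r_i,r_j\}-2r_i-2r_j\leq d(f(x),f(y))\leq4R.$$
Thus $\delta\leq d(f(x),f(y))/d(x,y)\leq4/\delta$, which proves the claim.

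Now fix $p\in E$ and $q\in F$. By Tychonoff's theorem the space of maps
$$K=\prod_{x\in E}\big(F\cap B(q,Ld(x,p))\big)$$
is compact. For a finite set $A\subset E$ containing $p$, let $K_A$ be the closed set of those $f\in K$ which satisfy (\ref{bilip}) for $x,y\in A$. It is non-empty, as it contains the map of the claim extended by the value $q$ outside $A$. Since $K_{A\cup A'}\subset K_A\cap K_{A'}$, compactness gives an $f$ which lies in every $K_A$. This $f$ satisfies (\ref{bilip}) on all of $E$.
\end{proof}

Here is the main theorem of \cite{MS}.

\begin{thm}\label{main}
Let $E\subset X$ be $s$-regular and $F\subset Y$ be $t$-regular, where $s<u=\min\{1,t\}$. If $E$ is unbounded, assume that $F$ is too. Then there is a bilipschitz embedding $f:E\to F$ with
$$\bilip(f)\leq4\lambda\big(125\,C_EC_F\big)^{1/(u-s)},$$
where $\lambda=\max\{1,d(E)/d(F)\}$ if $F$ is bounded and $\lambda=1$ otherwise.
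\end{thm}

\begin{proof}
Since $u\leq1$, $d^u$ is a metric, and $5^{s+u+1}\leq125$. Divide the metric of $X$ by $\lambda$ and the measure on $E$ by $\lambda^s$. This preserves $C_E$ and makes $d(E)\leq d(F)$, so Theorem \ref{general} applies. Returning to the original metric costs the factor $\lambda$.
\end{proof}

For the Cantor sets, let $0<s<n$ and define $b\in(0,1/2)$ by $2^nb^s=1$. Start from a closed cube in $\R^n$ of side $a$, and repeatedly replace each cube by the $2^n$ cubes in its corners whose sides are $b$ times as long. Call the limit set $C(s,a)$.

\begin{thm}\label{cantor}
Let $F$ be bounded and $t$-regular, and let $0<s<\min\{t,n\}$. Then there is a bilipschitz embedding $f:C(s,d(F))\to F$. Its image is $s$-regular, and both its regularity constant and $\bilip(f)$ are bounded in terms of $s,t,n$ and $C_F$.
\end{thm}

\begin{proof}
For distinct $x,y\in E=C(s,d(F))$, let $d'(x,y)$ be the side of the smallest cube of the construction containing both. Then
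$$(1-2b)d'(x,y)\leq|x-y|\leq\sqrt n\,d'(x,y).$$
Also $d'(x,z)\leq\max\{d'(x,y),d'(y,z)\}$, so every positive power of $d'$ is a metric. Giving mass $2^n\ell^s$ to each cube of side $\ell$ in the construction shows that $(E,d')$ is $s$-regular with constant $2^n$. Its diameter is $d(F)$. Apply Theorem \ref{general} to $(E,d')$ with $u=t$. The image measure, multiplied by $L^s$, shows that $f(E)$ is $s$-regular with constant $2^nL^{2s}$.
\end{proof}

\section{The size of the constant}

This section is not needed for the proofs above. Take $t=1$ and $d(E)=d(F)$, and keep $C_E$ and $C_F$ bounded. The constant produced by the proof of \cite[Theorem 3.3]{MS} then exceeds $3^{s/(1-s)^2}$, whereas Theorem \ref{main} gives $C^{1/(1-s)}$ with $C$ independent of $s$. Only the value of $C$ can be improved.

\begin{exmp}
There is a $1$-regular space $F$ with $C_F=2$, and for values of $s<1$ arbitrarily close to $1$ there are $s$-regular sets $E\subset\R$ with $C_E=18$ and $d(E)=d(F)=1$, such that every bilipschitz embedding $f:E\to F$ satisfies
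$$\bilip(f)^2\geq(3/2)^{1/(1-s)}.$$
\end{exmp}

\begin{proof}
Let $F$ be the space of infinite binary sequences, two of them being at distance $2^{-k}$ if their longest common initial word has length $k$. Twice the coin-tossing measure shows that $F$ is $1$-regular with $C_F=2$.

Let $N\geq2$ be an integer and $M=2N-1$. Define $s$ by $M^s=N$. Then $s\to1$ as $N\to\infty$, and $3/2\leq M^{1-s}<2$. Divide $[0,1]$ into $M$ equal closed intervals, keep every second one beginning with the first, and repeat this inside each interval kept. Let $E$ be the limit set, and let $\mu$ give mass $M^{-ks}$ to each interval of generation $k$.

Given $x\in E$ and $0<r\leq1$, write $r=\rho M^{-k}$ with $k\geq1$ and $1<\rho\leq M$. The ball $B(x,r)$ meets at most $\rho+3/2\leq3\rho$ intervals of generation $k$. It contains at least $\lfloor(\rho+1)/2\rfloor\geq\rho/3$ of those lying in the same interval of generation $k-1$ as $x$. Since $\rho M^{-ks}=\rho^{1-s}r^s$ lies between $r^s$ and $2r^s$, we get $r^s\leq3\mu(B(x,r))\leq18r^s$.

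The points $j/M$, $j=0,\dots,M$, belong to $E$. If $f:E\to F$ is $L$-bilipschitz, the ultrametric inequality in $F$ gives
$$\frac1L\leq d(f(0),f(1))\leq\max_{0\leq j<M}d\Big(f\Big(\frac jM\Big),f\Big(\frac{j+1}M\Big)\Big)\leq\frac LM.$$
Hence $L^2\geq M\geq(3/2)^{1/(1-s)}$.
\end{proof}

\end{document}
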